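\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ib}{\mathrm{i}}
\newcommand{\jb}{\mathrm{j}}
\newcommand{\ub}{\mathrm{u}}
\newcommand{\lqs}{\leqslant}
\newcommand{\gqs}{\geqslant}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{adef}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{A short proof that the higher Rademacher symbols are integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The higher Rademacher symbols encode the values at negative integers of partial zeta functions of real quadratic fields. Duke conjectured that they are integers and, more strongly, that a related polynomial has integer coefficients. O'Sullivan derived both statements from an integrality theorem for a quadratic expression in Bernoulli numbers. We give a short, elementary proof of this theorem. One identity and one lemma reduce it to checking that an explicit polynomial in one variable is integer valued. The only arithmetic fact quoted about Bernoulli numbers is the von Staudt--Clausen theorem.
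\end{abstract}

\section{Introduction}

Let $\Gamma=\mathrm{SL}(2,\Z)$. The classical Rademacher symbol is an integer valued class function on $\Gamma$, built from Dedekind sums, which computes partial zeta functions of real quadratic fields at $s=0$. Drawing on Siegel's work \cite{Si}, Duke \cite{Du} introduced class functions $\Psi_n$ that do the same at $s=1-n$. Throughout, $n\gqs 2$ is an integer.

We first recall their definition. With $B_k$ the Bernoulli numbers, write
\[
 b_k:=\frac{B_k}{k}\quad(k=2,4,6,\dots),\qquad\qquad \zeta(1-2n)=-b_{2n}=\frac{\ib_n}{\jb_n},
\]
where $\ib_n$ and $\jb_n>0$ are coprime integers. Put $S=\sm{0}{-1}{1}{0}$, $T=\sm1101$ and $V=\sm1011$. For $A=\sm abcd\neq\pm I$ in $\Gamma$ let $\ub(A):=\gcd(b,c,d-a)$. Let $\overline B_r$ be the periodic Bernoulli functions, with $\overline B_1$ vanishing on $\Z$, and set
\begin{align*}
 S_{r,s}(a,c)&:=\sum_{h \bmod |c|}\overline B_r\Bigl(\frac{ah}c\Bigr)\overline B_s\Bigl(\frac hc\Bigr),\\
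 F_{r,s}(z)&:=\frac{(r+s-2)!}{r!\,s!}\,{}_2F_1\Bigl(1-r,1-s;\frac{3-r-s}2;\frac{z+2}4\Bigr).
\end{align*}

\begin{adef}[{\cite[Sect.~2]{Du}}]
If $c\neq0$, the \emph{higher Rademacher symbol} of $A$ is
\[
 \Psi_n(A):=-\sgn(c)\Bigl(\frac{\sgn(a+d)\,c}{\ub(A)}\Bigr)^{n-1}\jb_n\sum_{r=0}^{2n}F_{r,2n-r}(a+d)\,S_{r,2n-r}(a,c).
\]
The remaining values are $\Psi_n(\pm I):=0$ and $\Psi_n(\pm T^k):=\Psi_n(\pm V^{-k})$ for $k\neq0$.
\end{adef}

If the hyperbolic matrix $A$ corresponds to the narrow ideal class $\mathcal A$, then $\zeta(1-n,\mathcal A)=\Psi_n(A)/\jb_n$ by \cite[Thm.~4]{Du}. Duke conjectured that the numerator here is an integer, and also that a polynomial $G_n$ governing $\Psi_n$, defined in \eqref{G} below, has integer coefficients. O'Sullivan settled both conjectures as follows.

\begin{theorem}[{\cite[Thm.~5.1, Cor.~5.2]{OS}}]\label{main}
Let $n\gqs2$.
\begin{enumerate}
\item We have $\Psi_n(A)\in\Z$ for all $A\in\Gamma$.
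\item We have $G_n\in\Z[x_1,x_2]$.
\item Let $k,\ell$ be positive even integers with $k+\ell=2n$, and let $u,v$ be integers with $0\lqs u,v\lqs n-1$ and $u+v=k-1$. Then, with $\delta$ the Kronecker delta,
\begin{equation}\label{goal}
 \jb_n\binom{n-1}u\binom{n-1}v\bigl(b_{2n}(b_k+b_\ell)-b_kb_\ell\bigr)+\frac{\delta_{k,2}+\delta_{\ell,2}}2\in\Z.
\end{equation}
\end{enumerate}
\end{theorem}

The difficulty lies in (iii). It is stated in \cite{OS} for $k\lqs\ell$ and $n\gqs3$, but the symmetric form is more convenient for us. The proof in \cite{OS} relies on Clarke's formula \cite{Cl} for the fractional part of $b_k$, and on Cohen's extension \cite[Prop.~11.4.4]{Co} of the Kummer congruences to the case $p-1\mid k$, which comes from the $p$-adic zeta function. It has six cases, depending on which of $k,\ell,2n$ are divisible by $p-1$, on how their valuations compare, and on whether $p=2$. Bekki and Sakamoto \cite{BS} gave another proof of (i), and showed that the denominator $\jb_n$ is best possible. They deduce (i) from Harder's theorem on the denominator of the Eisenstein class, which they prove using Hecke operators on homology and $p$-adic $L$-functions.

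Our purpose is to give a simpler proof of Theorem \ref{main}. At each prime $p$ we trade $\jb_n$ for $(g^{2n}-1)/2$ with a suitable integer $g$. The numbers $\mu_k:=(g^k-1)b_k/2$ are all $p$-integral, and
\begin{equation}\label{key}
 \frac{g^{2n}-1}2\bigl(b_{2n}(b_k+b_\ell)-b_kb_\ell\bigr)
 =b_\ell(\mu_{2n}-\mu_k)+b_k(\mu_{2n}-\mu_\ell)-2\mu_k\mu_\ell ,
\end{equation}
because $g^{2n}-1=(g^k-1)+(g^\ell-1)+(g^k-1)(g^\ell-1)$. The first term on the right is the image of $b_\ell\,x^{k-1}(x^\ell-1)$ under the linear map $x^{j-1}\mapsto\mu_j$, and the second is symmetric to it. This map sends odd, integer valued polynomials to $p$-adic integers, so it only remains to look at the values of one polynomial. The theorems of Clarke and Cohen are not needed, and the valuations of $k$, $\ell$ and $2n$ are never compared.

Several ingredients are borrowed. Smoothing by $g^k-1$ is a classical device, and the factor $(g^{2n}-1)/2$ also occurs in the integrality results for partial zeta values recalled in the introduction of \cite{BS}. Lemma \ref{kum}, which we prove from scratch, is a known form of the Kummer congruences. It expresses the integrality of Mazur's measure \cite[Ch.~II]{Ko}, with the extra factor $1/2$ that is used, for example, in \cite{AHR}. The observation \eqref{div} is taken from the proof of \cite[Lemma~3.4]{OS}, and the unsmoothed differences $b_\ell(b_{2n}-b_k)$ appear in \cite[Sect.~5]{OS}. What we add is the combination of \eqref{key} with Lemma \ref{val}.

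Sections \ref{pre} and \ref{red} give the easy implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i), by the same route as \cite{Du,OS}. Part (iii) is proved in Sections \ref{con} and \ref{pf}, which can be read on their own. Section \ref{per} is a supplement on the period relations for $G_n$.

\section{The polynomial $G_n$}\label{pre}

For $0\lqs r\lqs 2n-2$, let $Q_r(x_1,x_2)$ be the coefficient of $z^r$ in $\bigl((z-x_1)(z-x_2)\bigr)^{n-1}$. For positive even $k,\ell$ with $k+\ell=2n$, put
\[
 \xi_{k,\ell}:=b_{2n}\Bigl(b_k+b_\ell-\frac{\delta_{k,2}+\delta_{\ell,2}}{2n-2}\Bigr)-b_kb_\ell .
\]
Duke's polynomial \cite[Eq.~(2.19)]{Du}, written as in \cite[Sect.~2.2]{OS}, is the sum over these pairs
\begin{equation}\label{G}
 G_n(x_1,x_2):=\jb_n\sum_{k,\ell}\xi_{k,\ell}\,Q_{k-1}(x_1,x_2).
\end{equation}
It is symmetric and has degree at most $n-1$ in each variable.

\begin{prop}\label{p32}
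In Theorem \ref{main}, part {\rm(iii)} implies part {\rm(ii)}.
\end{prop}
\begin{proof}
Let $u+v=k-1$ and $C=\binom{n-1}u\binom{n-1}v$. The coefficient of $x_1^{n-1-u}x_2^{n-1-v}$ in $G_n$ is $-\jb_nC\xi_{k,\ell}$. Since $C=n-1$ whenever $k=2$ or $\ell=2$,
\[
 \jb_nC\xi_{k,\ell}=\jb_nC\bigl(b_{2n}(b_k+b_\ell)-b_kb_\ell\bigr)+\ib_n\frac{\delta_{k,2}+\delta_{\ell,2}}2 .
\]
By the von Staudt--Clausen theorem $\jb_n$ is even, so $\ib_n$ is odd. The right side therefore differs from the number in \eqref{goal} by an integer.
\end{proof}

\section{Passing from $G_n$ to $\Psi_n$}\label{red}

For a hyperbolic matrix $R=\sm abcd\in\Gamma$, define $q_R\in\Z[z]$, its leading coefficient $\lambda_R$ and its roots by
\[
 q_R(z):=\frac{cz^2+(d-a)z-b}{\ub(R)}=\lambda_R(z-\omega_R)(z-\omega_R').
\]
Up to sign, a hyperbolic $A$ is conjugate to a word $T^{n_1}V^{m_1}\cdots T^{n_r}V^{m_r}$ with positive exponents. Let $\mathcal C$ be the list of its cyclic shifts, moving one letter at a time. Substituting $V=TST$ and conjugating by $T$ turns the word into $T^{k_1}S\cdots T^{k_q}S$ with all $k_j\gqs2$. Let $\mathcal D$ be the list of the $q$ cyclic shifts of this second word, moving one block $T^{k_j}S$ at a time. We quote the following formula of Duke, which is also the starting point of \cite{OS}.

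\begin{theorem}[{\cite[Sect.~2, Lemma~8, Thm.~2]{Du}}]\label{duke}
The symbol $\Psi_n$ vanishes on elliptic elements and takes values in $\ib_n\Z$ on parabolic elements. For hyperbolic $A$,
\begin{equation}\label{df}
 \Psi_n(A)=\ib_n\sum_{R\in\mathcal C}\bigl(\lambda_R^{n-1}-q_R(0)^{n-1}\bigr)+\sum_{R\in\mathcal D}\lambda_R^{n-1}G_n(\omega_R,\omega_R').
\end{equation}
\end{theorem}

\begin{prop}\label{p21}
In Theorem \ref{main}, part {\rm(ii)} implies part {\rm(i)}.
\end{prop}
\begin{proof}
Only the second sum in \eqref{df} needs attention. By (ii) and the theorem on symmetric polynomials, $G_n=P(x_1+x_2,x_1x_2)$ for a polynomial $P$ with integer coefficients. The total degree of $P$ is the degree of $G_n$ in $x_1$, so it is at most $n-1$. As $\lambda_R$, $\lambda_R(\omega_R+\omega_R')$ and $\lambda_R\omega_R\omega_R'$ are integers, so is $\lambda_R^{n-1}G_n(\omega_R,\omega_R')$.
\end{proof}

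\section{Congruences for Bernoulli numbers}\label{con}

Let $p$ be a prime, $\nu_p$ the $p$-adic valuation and $\Z_p$ the ring of $p$-adic integers. For even $k\gqs 2$, the von Staudt--Clausen theorem gives
\begin{equation}\label{vsc}
 \nu_p(B_k)\gqs-1,\qquad\text{with equality exactly when } p-1\mid k .
\end{equation}

\begin{lemma}\label{root}
Let $g=3$ if $p=2$, and let $g>0$ be a primitive root modulo $p^2$ if $p$ is odd. Then $2\jb_n/(g^{2n}-1)$ lies in $\Z_p$, and it is a unit when $p=2$.
\end{lemma}
\begin{proof}
If $p-1\nmid 2n$ then $p\nmid g^{2n}-1$. If $p-1\mid 2n$ then $\jb_n$ and $(g^{2n}-1)/2$ both have valuation $1+\nu_p(2n)$. For $\jb_n$ this follows from \eqref{vsc}. For $(g^{2n}-1)/2$ it holds because the order of $g$ modulo $p^e$ is $(p-1)p^{e-1}$ when $p$ is odd, and $2^{e-2}$ when $p=2$ and $e\gqs3$.
\end{proof}

For any positive integer $g$, define a linear functional $\Lambda_g$ on the odd polynomials in $\Q[x]$ by
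\[
 \Lambda_g(x^{k-1}):=\frac{g^k-1}2\,b_k\qquad(k=2,4,6,\dots).
\]

\begin{lemma}\label{kum}
Suppose $p\nmid g$. If $f\in\Q[x]$ is odd and $f(\Z_p)\subseteq\Z_p$, then $\Lambda_g(f)\in\Z_p$. In particular,
\begin{equation}\label{syl}
 \frac{g^k-1}2\,b_k\in\Z_p\qquad(k=2,4,6,\dots).
\end{equation}
\end{lemma}
\begin{proof}
The set $H=\{\frac{1-g}2,\frac{3-g}2,\dots,\frac{g-1}2\}$ has $g$ elements and is symmetric about $0$. It lies in $\Z_p$, since $g$ or $p$ is odd. Put
\[
 (Mf)(x):=\sum_{a\in H}f(x+a),\qquad W(t):=\sum_{a\in H}e^{at}=\frac{\sinh(gt/2)}{\sinh(t/2)} .
\]
Apply $M$ and $\Lambda_g$ to $\sinh(xt)$, coefficient by coefficient in $t$. We get $M\sinh(xt)=W(t)\sinh(xt)$ and, from the generating function of the Bernoulli numbers,
\[
 \Lambda_g\bigl(\sinh(xt)\bigr)=\sum_{k=2,4,\dots}\frac{g^k-1}2\,\frac{B_k}{k!}\,t^{k-1}
 =\frac g4\coth\frac{gt}2-\frac14\coth\frac t2=\frac{W'(t)}{2W(t)} .
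\]
Hence $\Lambda_g(M\sinh(xt))=W'(t)/2=\sum_{a\in H,\,a>0}a\sinh(at)$. Comparing coefficients shows that $\Lambda_g(Mf)=\sum_{a\in H,\,a>0}af(a)$ for every odd polynomial $f$. Thus
\[
 g\,\Lambda_g(f)=\Lambda_g(gf-Mf)+\sum_{a\in H,\ a>0}af(a).
\]
If $f\neq0$ is odd and maps $\Z_p$ to $\Z_p$, then $gf-Mf$ has the same two properties and smaller degree. Since $g$ is a unit in $\Z_p$, the lemma follows by induction on the degree.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

Fix $k,\ell,u,v$ as in part (iii), and write $C:=\binom{n-1}u\binom{n-1}v$. The larger of $u$ and $v$, say $u$, satisfies $k/2\lqs u\lqs k-1$. So $n-k/2=\ell/2$ is one of the factors of $u!\binom{n-1}u=(n-1)\cdots(n-u)$, and
\begin{equation}\label{div}
 \ell\quad\text{divides}\quad 2\,(k-1)!\,C .
\end{equation}

\begin{lemma}\label{val}
For every prime $p$, the odd polynomial
\[
 f(x):=C\,b_\ell\,x^{k-1}(x^\ell-1)+\delta_{k,2}\,\frac{x^3-x}4
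\]
maps $\Z_p$ to $\Z_p$.
\end{lemma}
\begin{proof}
By continuity we may take $x$ to be a positive integer. If $p\nmid x$, the first term is in $\Z_p$ by \eqref{syl} with $g=x$, and the second clearly is too. Now let $p\mid x$.

Unless $p=k=2$, the second term is again in $\Z_p$, and $\nu_p\bigl(2\,(k-1)!\bigr)\lqs k-2$. This inequality is Legendre's bound $\nu_p(N!)\lqs N-1$ for $N\gqs 1$, used with $N=k-1$ if $p$ is odd, and with $N=k-2$ if $p=2$ (as $k-1$ is odd). Together with \eqref{vsc} and \eqref{div} it gives
\[
 \nu_p\bigl(C\,b_\ell\,x^{k-1}\bigr)\gqs\nu_p\Bigl(\frac{B_\ell\,x^{k-1}}{2\,(k-1)!}\Bigr)\gqs-1+(k-1)-(k-2)=0 .
\]
If $p=k=2$ then $C=\ell/2$ and $f(x)=\frac x4\bigl[2B_\ell(x^\ell-1)+(x^2-1)\bigr]$. Here $x$ is even, and so is the bracket, being a sum of two $2$-adic units.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{p32} and \ref{p21} it suffices to prove (iii). Fix a prime $p$, choose $g$ as in Lemma \ref{root}, and let $\mu_j:=\Lambda_g(x^{j-1})$, which is in $\Z_p$ by \eqref{syl}. We write $\alpha\equiv\beta$ for $\alpha-\beta\in\Z_p$. Lemmas \ref{kum} and \ref{val} give
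\[
 0\equiv\Lambda_g(f)=C\,b_\ell(\mu_{2n}-\mu_k)+\delta_{k,2}\,\frac{\mu_4-\mu_2}4 .
\]
Also $(\mu_4-\mu_2)/4\equiv-1/2$. This is trivial for odd $p$, while for $p=2$ we have $\mu_2=1/3$ and $\mu_4=-1/3$. We obtain the first of the congruences
\[
 C\,b_\ell(\mu_{2n}-\mu_k)\equiv\frac{\delta_{k,2}}2,\qquad\qquad C\,b_k(\mu_{2n}-\mu_\ell)\equiv\frac{\delta_{\ell,2}}2 .
\]
The second follows on replacing $(u,v)$ by $(n-1-u,n-1-v)$, which fixes $C$ and exchanges $k$ and $\ell$. Since $2C\mu_k\mu_\ell\equiv0$, the identity \eqref{key} now yields
\[
 \frac{g^{2n}-1}2\,C\bigl(b_{2n}(b_k+b_\ell)-b_kb_\ell\bigr)\equiv\frac{\delta_{k,2}+\delta_{\ell,2}}2 .
\]
Multiply by $2\jb_n/(g^{2n}-1)$. By Lemma \ref{root} this factor lies in $\Z_p$ and is odd if $p=2$, so the right side is unchanged modulo $\Z_p$. Hence the rational number in \eqref{goal} lies in $\Z_p$ for every $p$, and is an integer.
\end{proof}

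\section{The period relations for $G_n$}\label{per}

Duke's derivation of \eqref{df} uses the fact that $G_n$ is a period polynomial \cite[Lemma~13]{Du}, and a proof of this was supplied in \cite[Prop.~2.2]{OS}. It plays no part in (ii) or (iii). So that (i) does not depend on \cite{OS} even indirectly, we verify it here. The tool is the addition law for $\coth$, familiar from the periods of Eisenstein series; compare \cite{Za}.

The group $\Gamma$ acts on the span of the $Q_r$ by $f|A=\bigl((cx_1+d)(cx_2+d)\bigr)^{n-1}f(Ax_1,Ax_2)$. Let $U=TS$.

\begin{prop}
We have $G_n|(1+S)=0$ and $G_n|(1+U+U^2)=0$.
\end{prop}
\begin{proof}
Put $w=2n-2$. Since $Q_r(x,x)=\binom wr(-x)^{w-r}$, the relations may be checked on the diagonal $x_1=x_2=x$. There $G_n=-\jb_n\Xi(x,1)$, where
\[
 \Xi(s,t):=\sum_{k,\ell}\binom w{k-1}\xi_{k,\ell}\,s^{k-1}t^{\ell-1}
\]
is symmetric and odd in each variable. This gives the first relation, $\Xi(x,1)+\Xi(-1,x)=0$. The second, $\Xi(x,1)+\Xi(x-1,x)+\Xi(-1,x-1)=0$, is the case $(r,s,t)=(x,-1,1-x)$ of
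\begin{equation}\label{cyc}
 \sum_{\rm cyc}\Xi(s,t)=0\qquad\text{for}\quad r+s+t=0,
\end{equation}
the sum being over the cyclic permutations of $(r,s,t)$.

Let $\phi(t):=\frac12\coth\frac t2-\frac1t=\sum_k b_kt^{k-1}/(k-1)!$ and $h(s,t):=\phi(s\partial_t)\,t^w$. If $[\,\cdot\,]_w$ denotes the homogeneous part of degree $w$, then
\[
 \Xi(s,t)=b_{2n}\bigl(h(s,t)+h(t,s)\bigr)-b_{2n}\bigl(st^{w-1}+ts^{w-1}\bigr)-w!\,[\phi(s)\phi(t)]_w .
\]
We sum these three terms cyclically, writing $N:=r^w+s^w+t^w$ and $E:=\sum_{\rm cyc}\frac{s^{w+1}+t^{w+1}}{(w+1)r}$. Since $h(r,t)=-h(r,s+r)$ and $\phi(y)(1-e^y)=\frac{e^y-1}y-\frac{e^y+1}2$, we have
\[
 h(r,s)+h(r,t)=\phi(r\partial_s)(1-e^{r\partial_s})\,s^w=-\frac{s^{w+1}+t^{w+1}}{(w+1)r}-\frac{s^w+t^w}2 .
\]
So the first term contributes $-b_{2n}(E+N)$. The second contributes $b_{2n}N$, as $r+s+t=0$. The third contributes $b_{2n}E$, as we see by taking the part of degree $w$ in the addition law
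\[
 \sum_{\rm cyc}\Bigl(\phi(s)+\frac1s\Bigr)\Bigl(\phi(t)+\frac1t\Bigr)=-\frac14 .
\]
The total is zero, which proves \eqref{cyc}.
\end{proof}

{\small
\begin{thebibliography}{AHR10}

\bibitem[AHR10]{AHR}
M.~Ando, M.~J. Hopkins and C.~Rezk.
Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms.
Preprint, 2010.

\bibitem[BS25]{BS}
H.~Bekki and R.~Sakamoto.
Harder's denominator problem for $\mathrm{SL}_2(\Z)$ and its applications.
\emph{Essent. Number Theory}, 4(2):251--326, 2025. arXiv:2403.05800.

\bibitem[Cla89]{Cl}
F.~Clarke.
The universal von Staudt theorems.
\emph{Trans. Amer. Math. Soc.}, 315:591--603, 1989.

\bibitem[Coh07]{Co}
H.~Cohen.
\emph{Number Theory. Vol.~II: Analytic and Modern Tools}.
Graduate Texts in Mathematics 240. Springer, 2007.

\bibitem[Duk23]{Du}
W.~Duke.
Higher Rademacher symbols.
\emph{Exp. Math.}, published online 2023.
Preprint at \verb|www.math.ucla.edu/~wdduke/preprints/rad.pdf|. Results are numbered as quoted in \cite{OS}.

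\bibitem[Kob84]{Ko}
N.~Koblitz.
\emph{$p$-adic Numbers, $p$-adic Analysis, and Zeta-Functions}.
Graduate Texts in Mathematics 58. Springer, second edition, 1984.

\bibitem[O'S24]{OS}
C.~O'Sullivan.
Integrality of the higher Rademacher symbols.
\emph{Adv. Math.}, 455:Paper No.~109876, 2024. Results are numbered as in arXiv:2306.08831.

\bibitem[Sie68]{Si}
C.~L. Siegel.
Bernoullische Polynome und quadratische Zahlk\"orper.
\emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II}, pages 7--38, 1968.

\bibitem[Zag91]{Za}
D.~Zagier.
Periods of modular forms and Jacobi theta functions.
\emph{Invent. Math.}, 104:449--465, 1991.

\end{thebibliography}
}

\end{document}
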